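\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}
\newcommand{\cover}{\lessdot}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Shellable Spheres without R-labelings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An R-labeling of a graded poset expresses each entry of its flag $h$-vector as a number of maximal chains. Ehrenborg and Readdy found posets with a positive flag $h$-vector and no R-labeling. They asked whether such a poset can be a lattice, and whether its order complex can be a sphere. We show that both can happen at once, even in the presence of shellability. For every $d\ge 3$ we construct a shellable regular CW $d$-sphere whose face poset is a lattice with no R-labeling. The bound on $d$ is optimal, since we give an explicit R-labeling for every regular CW $2$-sphere.

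As a consequence, CL-shellable lattices with no R-labeling exist in every rank $n\ge 4$, and in no smaller rank. In particular, a chain-edge labeling with unique increasing chains cannot always be replaced by an edge labeling. The obstruction is topological: if the face poset of a complex has an R-labeling, then every trivalent closed surface in the complex has nonnegative Euler characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section:introduction}

In this paper a \emph{poset} is finite and graded, with a minimum $\zero$ and a maximum $\one$. We write $x\cover y$ for a cover relation and call it an \emph{edge} of the poset. The \emph{order complex} of $P$ is the simplicial complex of chains of $P\setminus\{\zero,\one\}$. Undefined terms can be found in \cite[Chapter 3]{Stanley2012} and \cite{Bjorner1984}.

Let $P$ have rank $n$. For $S\subseteq[n-1]=\{1,\dots,n-1\}$, let $\alpha_P(S)$ count the chains of $P$ whose set of ranks is $S$. The \emph{flag $h$-vector} of $P$ is given by
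\[
\beta_P(S)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\alpha_P(T),
\]
and it is \emph{positive} if $\beta_P(S)>0$ for all $S$. The standard way to remove the signs from this formula is a kind of edge labeling that goes back to Stanley \cite{Stanley1974}. We use the general form considered by Ehrenborg and Readdy \cite{EhrenborgReaddy2011}.

\begin{definition}\label{definition:R}
Let $\Lambda$ be a set with an arbitrary binary relation $\prec$, and let $\lambda$ be a map from the edges of $P$ to $\Lambda$. A chain $x_0\cover x_1\cover\cdots\cover x_k$ is \emph{increasing} if $\lambda(x_{i-1},x_i)\prec\lambda(x_i,x_{i+1})$ for $0<i<k$. The map $\lambda$ is an \emph{R-labeling} if every interval of $P$ has exactly one increasing maximal chain.
\end{definition}

This includes the versions in which $\Lambda$ is totally or partially ordered and $\prec$ is the weak or the strict order. These are also called ER-labelings. Our nonexistence results hold for arbitrary $\prec$, and the labelings that we construct use integers with their usual order. So none of our results depends on the convention.

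If $P$ has an R-labeling, then $\beta_P(S)$ counts the maximal chains whose labels fail to increase exactly at the ranks in $S$; see \cite[Section 3.14]{Stanley2012}. In particular $\beta_P$ is nonnegative.

\begin{example}
In the Boolean lattice $B_n$, label the edge $A\cover A\cup\{i\}$ by $i$. This is an R-labeling, and $\beta_{B_n}(S)$ is the number of permutations of $[n]$ with descent set $S$.
\end{example}

\begin{example}
Let $P$ consist of two chains $\zero\cover a\cover b\cover\one$ and $\zero\cover a'\cover b'\cover\one$ that share only their ends. Then $\beta_P(\{1,2\})=-1$, so $P$ has no R-labeling.
\end{example}

Ehrenborg and Readdy showed that a negative entry is not the only obstacle, by constructing Eulerian posets with a positive flag $h$-vector and no R-labeling. They then asked for examples with more structure, by analogy with nonshellable balls and spheres.

\begin{question}[{\cite[Section 5]{EhrenborgReaddy2011}}]\label{question:lattice}
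Can a poset with a positive flag $h$-vector and no R-labeling be a lattice?
\end{question}

\begin{question}[{\cite[Section 5]{EhrenborgReaddy2011}}]\label{question:sphere}
Can the order complex of such a poset be a sphere?
\end{question}

We answer both questions with the same posets. For a regular CW complex $X$, let $\F(X)$ be its \emph{face poset}: the closed cells ordered by inclusion, with $\zero$ and $\one$ adjoined. Its order complex is the barycentric subdivision of $X$. Our main result is the following.

\begin{theorem}\label{theorem:main}
For every $d\ge3$ there is a shellable regular CW $d$-sphere whose face poset is a lattice, has a positive flag $h$-vector, and has no R-labeling.
\end{theorem}

The construction is explicit and needs no computer verification. For $d=3$ the sphere has $94$ vertices, and its facets are $144$ tetrahedra and $80$ pyramids. The restriction on $d$ cannot be weakened, even if the lattice condition is dropped.

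\begin{theorem}\label{theorem:twospheres}
The face poset of every regular CW sphere of dimension at most $2$ has an R-labeling by integers.
\end{theorem}

Theorem \ref{theorem:main} also bears on lexicographic shellability. An \emph{EL-labeling} \cite{Bjorner1980} is an R-labeling by a partially ordered set in which the increasing chain of each interval is lexicographically first. In a \emph{CL-labeling} \cite{BjornerWachs1983} the same is required, but the label of $x\cover y$ may depend on the saturated chain from $\zero$ along which $x$ was reached. If this dependence is allowed and the lexicographic condition is dropped, one obtains a \emph{CR-labeling}. Vince and Wachs \cite{VinceWachs1985} and Walker \cite{Walker1985} found shellable posets that are not lexicographically shellable, and Li \cite{Li2021} found CL-shellable posets with no EL-labeling. Excluding all R-labelings is a stronger conclusion, and whether a CR-labeling always yields an R-labeling is recorded as unknown in \cite[Section 3]{DleonHallam}. It does not.

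\begin{corollary}\label{corollary:CL}
There is a CL-shellable lattice of rank $n$ with no R-labeling if and only if $n\ge4$. For $n\ge 4$ it can be chosen with a positive flag $h$-vector.
\end{corollary}

In Section \ref{section:rankthree} we determine which posets of rank three have an R-labeling. This already gives a small, disconnected answer to Question \ref{question:lattice}, and it answers a further question from \cite{EhrenborgReaddy2011}. In Section \ref{section:obstruction} we derive our obstruction from exchanges in intervals of rank two. In Section \ref{section:construction} we build the spheres and prove Theorem \ref{theorem:main} and Corollary \ref{corollary:CL}. Theorem \ref{theorem:twospheres} is proved in Section \ref{section:twospheres}, and Section \ref{section:questions} lists some questions that we leave open.

\section{First examples: posets of rank three}\label{section:rankthree}

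Two remarks will be used repeatedly. An R-labeling restricts to an R-labeling of every interval. Also, $P$ has an R-labeling if and only if its dual does, as one sees by reversing $\prec$.

The order complex of a poset $P$ of rank three is a bipartite graph $G_P$ on the atoms and coatoms of $P$, with no isolated vertices.

\begin{proposition}\label{proposition:rankthree}
A poset $P$ of rank three has an R-labeling if and only if at most one connected component of $G_P$ is a tree. In that case the labels can be taken to be integers.
\end{proposition}

\begin{proof}
Suppose that $P$ has an R-labeling, and let $a\cover b$ be an edge of $G_P$. Say that $b$ \emph{selects} this edge if $\zero\cover a\cover b$ is increasing, and that $a$ selects it if $a\cover b\cover\one$ is increasing. Each vertex selects exactly one edge, and exactly one edge is selected twice. A tree has more vertices than edges, so every tree component contains an edge that is selected twice. Hence there is at most one such component.

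Conversely, let $H$ be the tree component if there is one, and any component otherwise. Fix an edge $a_0\cover b_0$ of $H$ and let both of its ends select it. Let every other vertex of $H$ select the first edge of a shortest path to $\{a_0,b_0\}$. In each remaining component fix a directed cycle. Let the vertices of this cycle select their outgoing edges, and let the other vertices select the first edge of a shortest path to the cycle. Only $a_0\cover b_0$ is selected twice. Moreover, every edge at $a_0$ is selected by its coatom, and every edge at $b_0$ is selected by its atom.

Put $\lambda(a,b)=5$ if the edge is selected by $b$ only, $\lambda(a,b)=1$ if it is selected by $a$ only, and $\lambda(a,b)=3$ otherwise. Put $\lambda(\zero,a)=4$ and $\lambda(b,\one)=2$, except that $\lambda(\zero,a_0)=0$ and $\lambda(b_0,\one)=6$. The increasing chains of length two are then exactly those prescribed by the selections, so $\lambda$ is an R-labeling.
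\end{proof}

A poset of rank three is a lattice exactly when $G_P$ has no $4$-cycle.

\begin{example}\label{example:rankthreelattice}
Let $G_P$ be the disjoint union of two single edges and the vertex--edge incidence graph of $K_4$. Then $P$ is a lattice with $6$ atoms, $8$ coatoms and $14$ maximal chains. Its flag $h$-vector is $(1,5,7,1)$, and it has no R-labeling.
\end{example}

\begin{example}
Let $G_P$ be the disjoint union of two $6$-cycles. Then $P$ is an Eulerian lattice with flag $h$-vector $(1,5,5,1)$, and it has an R-labeling. It has no EL-labeling, since an EL-labeling makes the order complex shellable \cite{Bjorner1980}, and a shellable graph is connected. The existence of a poset with R-labelings but no EL-labeling was also asked about in \cite[Section 5]{EhrenborgReaddy2011}.
\end{example}

Example \ref{example:rankthreelattice} works only because its order complex is disconnected. In the face poset of a regular CW sphere that is shellable, every interval of rank three has a cycle as its order complex, and so has an R-labeling. We will show that these labelings cannot always be made to agree where the intervals overlap.

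\section{R-labelings and trivalent surfaces}\label{section:obstruction}

In this section $X$ is a pure regular CW complex of dimension at least two. The words \emph{vertex} and \emph{edge} now refer to its cells of dimension $0$ and $1$. The boundary of each $2$-cell is a cycle.

\begin{definition}
A \emph{corner} of $X$ is a pair $(v,C)$, where $C$ is a $2$-cell and $v$ is a vertex of $C$. Its \emph{sides} are the two edges of $C$ that contain $v$. Given an orientation of the edges of $X$, the corner is \emph{extreme} if $v$ is the tail of both sides or the head of both sides.
\end{definition}

An R-labeling of $\F(X)$ orients the edges of $X$: the \emph{tail} of an edge $e$ is the unique vertex $v$ such that $\zero\cover v\cover e$ is increasing.

The proof of the next lemma records only which chains of length two are increasing, as do the triple assignments of \cite{EhrenborgReaddy2011}. It stores this information in a directed graph on maximal chains whose arcs are exchanges in intervals of rank two. Such exchanges are also used in \cite{McNamara2003,DleonHallam}.

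\begin{lemma}\label{lemma:polygon}
In the orientation given by an R-labeling of $\F(X)$, every $2$-cell has at most two extreme corners.
\end{lemma}

\begin{proof}
Let $C$ be a $2$-cell with $m$ vertices. Write $(v,e)$ for the chain $\zero\cover v\cover e\cover C$, and join two such chains when they differ in exactly one element. This gives a cycle $\Gamma$ of length $2m$. Two adjacent chains restrict to the two maximal chains of an interval of rank two, exactly one of which is increasing. Direct the corresponding edge of $\Gamma$ toward the chain whose restriction is increasing.

A chain is a sink of $\Gamma$ if and only if it is increasing, so $\Gamma$ has exactly one sink. Sinks and sources alternate around an oriented cycle, so $\Gamma$ also has exactly one source.

Let $(v,C)$ be a corner with sides $e$ and $e'$, named so that the arc between $(v,e)$ and $(v,e')$ points to $(v,e)$. If $v$ is the tail of both sides, then $(v,e)$ is the sink. If $v$ is the head of both sides, then $(v,e')$ is the source. Hence each of these two situations occurs for at most one $v$.
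\end{proof}

\begin{definition}
A \emph{trivalent surface} in $X$ is a subcomplex $\Sigma$ that is homeomorphic to a closed surface and in which every vertex lies on exactly three edges of $\Sigma$.
\end{definition}

We now count extreme corners in two ways. Counting the sinks of faces through the vertices is a familiar device in the study of simple polytopes; see Kalai \cite{Kalai1988}.

\begin{theorem}\label{theorem:obstruction}
If $\F(X)$ has an R-labeling, then every trivalent surface $\Sigma$ in $X$ has Euler characteristic $\chi(\Sigma)\ge0$.
\end{theorem}

\begin{proof}
Let $f_i$ be the number of $i$-cells of $\Sigma$, and let $v$ be a vertex of $\Sigma$. Any two of the three edges of $\Sigma$ at $v$ are the sides of a corner of $\Sigma$. Among these three edges there are two with tail $v$ or two with head $v$. Thus every vertex of $\Sigma$ carries an extreme corner of $\Sigma$, and Lemma \ref{lemma:polygon} gives $f_0\le 2f_2$. Since $2f_1=3f_0$, we obtain
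\[
\chi(\Sigma)=f_0-f_1+f_2=f_2-\frac{f_0}{2}\ge0.\qedhere
\]
\end{proof}

\section{Constructing the spheres}\label{section:construction}

We first place a trivalent surface with $\chi=-2$ in a $3$-sphere with four facets. We then subdivide this sphere so that its face poset becomes a lattice. The barycentric subdivision would not do, because it destroys trivalence.

\subsection{Shellings of regular CW complexes}

We use the definition of Bj\"orner \cite[Section 4]{Bjorner1984}. An ordering $A_1,\dots,A_t$ of the $d$-cells of a pure $d$-dimensional regular CW complex is a \emph{shelling} if $d=0$, or if $d>0$ and the following conditions hold.
\begin{itemize}
\item The complex $\partial A_1$ has a shelling.
\item For $j>1$ the complex $A_j\cap(A_1\cup\cdots\cup A_{j-1})$ is pure of dimension $d-1$, and $\partial A_j$ has a shelling in which the $(d-1)$-cells of this complex come first.
\end{itemize}
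A poset is \emph{thin} if every interval of rank two has four elements. We will need three published results.

\begin{theorem}[{Bj\"orner \cite[Section 4]{Bjorner1984}}]\label{theorem:bjorner}
A poset of rank $d+2$ is the face poset of a shellable regular CW $d$-sphere if and only if it is thin and its dual is CL-shellable.
\end{theorem}

\begin{theorem}[{Bj\"orner and Wachs \cite[Section 8]{BjornerWachs1983}, \cite[Section 10]{BjornerWachs1997}}]\label{theorem:operations}
Direct products of CL-shellable posets are CL-shellable. So are rank-selected subposets of CL-shellable posets, with $\zero$ and $\one$ retained.
\end{theorem}

\begin{theorem}[{Karu \cite{Karu2006}}]\label{theorem:karu}
If the order complex of a poset is a sphere, then the coefficients of its $\mathbf{cd}$-index are nonnegative.
\end{theorem}

The flag $h$-vector is the list of coefficients obtained from the $\mathbf{cd}$-index by substituting $\mathbf{c}=\mathbf{a}+\mathbf{b}$ and $\mathbf{d}=\mathbf{ab}+\mathbf{ba}$. In rank $n$ the coefficient of $\mathbf{c}^{n-1}$ is $1$. Hence a poset as in Theorem \ref{theorem:karu} has a positive flag $h$-vector.

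The next lemma is a classical fact of plane topology. We include a proof because our complexes need not be polyhedral. An \emph{arc} is a path with at least one edge, and a \emph{disc} is a subcomplex homeomorphic to a closed $2$-ball.

\begin{lemma}\label{lemma:planar}
Let $Y$ be a regular CW $2$-sphere, and let $E\subseteq Y$ be empty, a disc, or all of $Y$. The $2$-cells of $Y$ can be ordered $C_1,\dots,C_m$, with those of $E$ first, so that $C_j\cap(C_1\cup\cdots\cup C_{j-1})$ is an arc for $1<j<m$ and is $\partial C_m$ for $j=m$. This ordering is a shelling.
\end{lemma}

\begin{proof}
The last assertion holds because an arc in a cycle, or the whole cycle, is the beginning of a shelling of that cycle.

Let $D\subsetneq D'$, where $D$ is a disc, $D'$ is a disc or $Y$, and at least two $2$-cells of $Y$ lie outside $D$. It suffices to find a $2$-cell $C$ of $D'$ that meets $D$ in an arc. Indeed, $D\cup C$ is then a disc, so we can grow a single cell first to $E$ and then to $Y$.

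Call a $2$-cell of $D'$ a \emph{candidate} if it is not in $D$ but shares an edge with $D$. Candidates exist. A candidate $C$ cannot have $\partial C\subseteq D$, for then $\partial C=\partial D$ and $C$ would be the only $2$-cell outside $D$. Suppose that no candidate meets $D$ in an arc. Then $C\cap D$ is disconnected for every candidate $C$, so $\partial C\setminus D$ has at least two components. Each of them is a chord of the disc $Y\setminus\operatorname{int}D$, and cuts off a disc on the side away from $C$. Call these discs the \emph{pockets} of $C$. They have disjoint interiors, and together with $C$ they cover $Y\setminus\operatorname{int}D$.

The set $Y\setminus D'$ is connected or empty, and it misses $C\cup D$. So it meets at most one pocket of $C$, and some pocket lies in $D'$. Choose a candidate $C$ and a pocket $W\subseteq D'$ of $C$ with as few $2$-cells as possible. The boundary of $W$ contains an edge of $D$, so $W$ contains a candidate $C'$. The set $Y\setminus(D\cup W)$ is connected and misses $C'$, so it lies in a single pocket of $C'$. Any other pocket of $C'$ is properly contained in $W$. This contradicts the choice of $W$.
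\end{proof}

\begin{definition}
An ordering $A_1,\dots,A_t$ of the $3$-cells of a regular CW $3$-sphere is a \emph{disc ordering} if $A_j\cap(A_1\cup\cdots\cup A_{j-1})$ is a disc for $1<j<t$ and is $\partial A_t$ for $j=t$.
\end{definition}

By Lemma \ref{lemma:planar}, a disc ordering is a shelling. It remains a disc ordering when the $2$-skeleton is subdivided. To \emph{cone} a cell $A$ means to choose a new vertex $a$ in its interior and to replace the open cell by $a$ and the cones $a*\sigma$ over the cells $\sigma$ of $\partial A$.

\begin{lemma}\label{lemma:cone}
If a regular CW $3$-sphere has a disc ordering, then so does the sphere obtained by coning all of its $3$-cells.
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_t$ be a disc ordering. We list the new $3$-cells inside $A_1$, then those inside $A_2$, and so on. Fix $j$, let $a$ be the new vertex in $A_j$, and put $E=A_j\cap(A_1\cup\cdots\cup A_{j-1})$. Apply Lemma \ref{lemma:planar} to $E\subseteq\partial A_j$, and list the cells inside $A_j$ as $a*C_1,\dots,a*C_m$.

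The cell $a*C_1$ is the very first cell if $j=1$. If $j>1$, it meets the earlier cells in the disc $C_1$. For $k>1$ put $I_k=C_k\cap(C_1\cup\cdots\cup C_{k-1})$. Then $a*C_k$ meets the earlier cells in
\[
(C_k\cap E)\cup(a*I_k).
\]
If $C_k\not\subseteq E$, then all $2$-cells of $E$ precede $C_k$, so $C_k\cap E\subseteq I_k$. The intersection is then $a*I_k$, a cone over an arc or a cycle, which is a disc. If $C_k\subseteq E$ and $k<m$, the intersection consists of two discs glued along a boundary arc, which is again a disc. Finally, $C_m\subseteq E$ happens exactly when $j=t$. In that case $a*C_m$ is the last cell, and the intersection is its whole boundary.
\end{proof}

\subsection{A sphere with four facets}

Let $\Pi$ be the boundary of a hexagonal prism in $\mathbb{R}^3\subset S^3$. Denote its top hexagon by $T=p_0p_1\cdots p_5$, its bottom hexagon by $B=q_0q_1\cdots q_5$, and its squares by $S_i=p_ip_{i+1}q_{i+1}q_i$, with indices modulo $6$. For $\varepsilon\in\{0,1\}$ put
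\[
D_\varepsilon=T\cup\bigcup_{i\equiv\varepsilon}S_i,
\qquad
D'_\varepsilon=B\cup\bigcup_{i\not\equiv\varepsilon}S_i,
\]
where the congruences are modulo $2$. These are complementary discs in $\Pi$. Their common boundary $\gamma_\varepsilon$ is a cycle of length $12$, shown in Figure \ref{figure:prism}. It consists of all the edges $p_iq_i$, the edges $q_iq_{i+1}$ with $i\equiv\varepsilon$, and the edges $p_ip_{i+1}$ with $i\not\equiv\varepsilon$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \e in {0,1}{
\begin{scope}[shift={({6.8*\e},0)}]
  \fill[gray!25] (0:1)--(60:1)--(120:1)--(180:1)--(240:1)--(300:1)--cycle;
  \foreach \k in {0,120,240}{
    \begin{scope}[rotate={\k+60*\e}]
      \fill[gray!25] (0:1)--(0:2)--(60:2)--(60:1)--cycle;
    \end{scope}}
  \foreach \i in {0,...,5}{
    \draw ({60*\i+60}:1)--({60*\i}:1)--({60*\i}:2)--({60*\i+60}:2);
    \node[scale=0.75] at ({60*\i}:0.72) {$p_{\i}$};
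    \node[scale=0.75] at ({60*\i}:2.3) {$q_{\i}$};}
  \foreach \k in {0,120,240}{
    \begin{scope}[rotate={\k+60*\e}]
      \draw[ultra thick,blue] (0:1)--(0:2)--(60:2)--(60:1)--(120:1);
    \end{scope}}
  \node at (0,0) {$T$};
  \node at (0,-2.7) {$\varepsilon=\e$};
\end{scope}}
\end{tikzpicture}
\caption{The discs $D_\varepsilon$ (shaded) and the cycles $\gamma_\varepsilon$ (thick). The hexagon $B$ is the outer region.}
\label{figure:prism}
\end{figure}

The sphere $\Pi$ divides $S^3$ into two balls. Cut the inner ball along a $2$-cell $Z_0$ with boundary $\gamma_0$, and cut the outer ball along a $2$-cell $Z_1$ with boundary $\gamma_1$. This gives four $3$-cells $A_0,A'_0,A_1,A'_1$, with
\[
\partial A_\varepsilon=D_\varepsilon\cup Z_\varepsilon,
\qquad
\partial A'_\varepsilon=D'_\varepsilon\cup Z_\varepsilon .
\]
Let $X_0$ be the resulting regular CW $3$-sphere, and put $\Sigma_0=T\cup B\cup Z_0\cup Z_1$.

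\begin{proposition}\label{proposition:Xzero}
The sequence $A_0,A'_0,A_1,A'_1$ is a disc ordering of $X_0$, and $\Sigma_0$ is a trivalent surface with $\chi(\Sigma_0)=-2$.
\end{proposition}

\begin{proof}
The three successive intersections are $Z_0$, $D_1$ and $\partial A'_1$.

The complex $\Sigma_0$ contains the whole graph of the prism, which is trivalent. At $p_i$, the corner of $T$ has sides $p_{i-1}p_i$ and $p_ip_{i+1}$. One of the cells $Z_0,Z_1$ has a corner with sides $p_{i-1}p_i$ and $p_iq_i$, and the other has a corner with sides $p_ip_{i+1}$ and $p_iq_i$. The same holds at $q_i$, with $B$ in place of $T$. Thus every edge lies in two $2$-cells of $\Sigma_0$, and the three corners at each vertex form a cycle. So $\Sigma_0$ is a closed surface, and $\chi(\Sigma_0)=12-18+4=-2$.
\end{proof}

By Theorems \ref{theorem:obstruction} and \ref{theorem:karu}, the poset $\F(X_0)$, which has only $46$ elements, answers Question \ref{question:sphere}. It is not a lattice: for instance, $Z_0$ and $Z_1$ share six edges.

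\subsection{Obtaining a lattice}

A regular CW complex has the \emph{intersection property} if any two closed cells are disjoint or meet in a closed cell. This is equivalent to its face poset being a lattice. We subdivide $X_0$ in three steps.

\begin{enumerate}
\item \emph{Refine the surface.} Each edge $e$ lies in two $2$-cells $C,C'$ of $\Sigma_0$. Divide $e$ into three edges by two new vertices $m(e,C)$ and $m(e,C')$, placed in either order. Inside each $2$-cell $C$ of $\Sigma_0$ draw a smaller polygon $C^\circ$ with one vertex $c(e,C)$ for each original edge $e$ of $C$, in the same cyclic order. Join $c(e,C)$ to $m(e,C)$ by an edge, which we call a \emph{spoke}. This divides $C$ into $C^\circ$ and one cell $R(v,C)$ for each original vertex $v$ of $C$. Let $\Sigma$ be the resulting subdivision of $\Sigma_0$.
\item \emph{Cone the six cells $S_i$.} Each of them now has $12$ boundary edges.
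\item \emph{Cone the four $3$-cells.}
\end{enumerate}

Let $X$ be the resulting regular CW $3$-sphere. Steps (2) and (3) do not change $\Sigma$, so $\Sigma$ is a subcomplex of $X$.

\begin{lemma}\label{lemma:surface}
The surface $\Sigma$ is trivalent and has the intersection property.
\end{lemma}

\begin{proof}
The original vertices still have degree three. Each new vertex lies on one spoke and two other edges. So $\Sigma$ is trivalent, and by construction its graph has no parallel edges.

We claim that two distinct $2$-cells of $\Sigma$ share at most one edge. The cell $C^\circ$ shares one edge with each $R(v,C)$ and meets no other $2$-cell. Two cells $R(v,C)$ and $R(v',C)$ can share only the spoke belonging to an original edge $vv'$.

Now consider $R(v,C)$ and $R(v',C')$ with $C\ne C'$. A common edge must be part of an original edge $e$ that lies in both $C$ and $C'$ and contains both $v$ and $v'$. There is at most one such $e$. For $v\neq v'$ this is because the graph of the prism is simple. For $v=v'$ it is because two corners at a trivalent vertex have exactly one common side. As we move along $e$, the adjacent cell in $C$ changes only at $m(e,C)$, and the adjacent cell in $C'$ changes only at $m(e,C')$. Hence the three parts of $e$ lie in three different pairs of cells. This proves the claim.

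By trivalence, two $2$-cells with a common vertex share an edge at that vertex. So two distinct $2$-cells are disjoint or meet in a single edge. Two distinct edges meet in at most one vertex. Finally, suppose that a $2$-cell $F$ contains both ends of an edge $e$ but not $e$ itself, and let $F'$ be a $2$-cell containing $e$. Then $F\cap F'$ is an edge parallel to $e$, which is impossible.
\end{proof}

\begin{proposition}\label{proposition:X}
The sphere $X$ is shellable, and $\F(X)$ is a lattice with no R-labeling.
\end{proposition}

\begin{proof}
Steps (1) and (2) subdivide only the $2$-skeleton, so they preserve the disc ordering of Proposition \ref{proposition:Xzero}. By Lemma \ref{lemma:cone}, $X$ has a disc ordering and is therefore shellable.

Every vertex and edge present after Step (1) belongs to $\Sigma$. Hence each cell of $X$ can be written uniquely as an iterated cone $\sigma*J$, where $\sigma$ is a cell of $\Sigma$ or is empty, and $J$ is a set of at most two of the ten cone points. Its faces are the cells $\tau*I$ with $\tau\subseteq\sigma$ and $I\subseteq J$. Therefore
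\[
(\sigma*J)\cap(\sigma'*J')=(\sigma\cap\sigma')*(J\cap J'),
\]
which by Lemma \ref{lemma:surface} is a cell or is empty. So $\F(X)$ is a lattice.

The subcomplex $\Sigma$ is a trivalent surface with $\chi(\Sigma)=\chi(\Sigma_0)=-2$. By Theorem \ref{theorem:obstruction}, $\F(X)$ has no R-labeling.
\end{proof}

The numbers of cells are listed in Table \ref{table:cells}. Each of the $40$ polygons of $\Sigma$ is the base of two pyramids of $X$, and each of the $72$ triangles created in Step (2) lies in two tetrahedra. In these terms the contradiction is very concrete: an R-labeling would need at least $84$ extreme corners in $\Sigma$, and the polygons of $\Sigma$ can supply at most $80$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
 & vertices & edges & $2$-cells & $3$-cells\\\hline
$\Sigma_0$ & $12$ & $18$ & $4$ & $0$\\\hline
$X_0$ & $12$ & $18$ & $10$ & $4$\\\hline
$\Sigma$ & $84$ & $126$ & $40$ & $0$\\\hline
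$X$ & $94$ & $450$ & $580$ & $224$\\\hline
\end{tabular}
\medskip
\caption{The numbers of cells in the two surfaces and the two spheres.}
\label{table:cells}
\end{table}

\subsection{Other dimensions and ranks}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Put $L_d=\F(X)\times B_{d-3}$. This is a lattice of rank $d+2$. It is thin, since each of its intervals of rank two is either isomorphic to an interval of one factor or is a product of two intervals of rank one. Its dual is CL-shellable by Proposition \ref{proposition:X} and Theorems \ref{theorem:bjorner} and \ref{theorem:operations}. By Theorem \ref{theorem:bjorner} again, $L_d$ is the face poset of a shellable regular CW $d$-sphere. Its flag $h$-vector is positive by Theorem \ref{theorem:karu}. Since $\F(X)$ is isomorphic to an interval of $L_d$, there is no R-labeling of $L_d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:CL}]
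For $n\ge5$ take the dual of $L_{n-2}$. For $n=4$ let $X^{(2)}$ be the $2$-skeleton of $X$. It has the intersection property and contains $\Sigma$, so $\F(X^{(2)})$ is a lattice of rank four with no R-labeling. This lattice is a rank-selected subposet of $\F(X)$. Hence its flag $h$-vector is part of the flag $h$-vector of $\F(X)$, and its dual is CL-shellable by Theorem \ref{theorem:operations}. This dual is the required lattice.

A poset of rank at most two clearly has an R-labeling. A CL-shellable poset of rank three has a connected order complex, so it has an R-labeling by Proposition \ref{proposition:rankthree}.
\end{proof}

\section{R-labelings of two-dimensional spheres}\label{section:twospheres}

Let $Y$ be an oriented regular CW $2$-sphere. Its graph is a loopless plane multigraph without cut vertices. Fix an edge $e_0$ with ends $s$ and $t$. We use the following standard facts about bipolar orientations of plane graphs; see \cite{FraysseixMendezRosenstiehl1995}. The graph has an acyclic orientation in which $s$ is the only source and $t$ is the only sink, and every such orientation has two properties.
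\begin{enumerate}
\item[(a)] The boundary of each $2$-cell $C$ consists of two directed paths with the same first vertex and the same last vertex. The \emph{left path} of $C$ has $C$ on its right, and the \emph{right path} has $C$ on its left.
\item[(b)] Around each vertex other than $s$ and $t$ the incoming edges are consecutive. Consequently such a vertex is an inner vertex of the right path of exactly one $2$-cell.
\end{enumerate}

Every edge lies on the left path of one $2$-cell and on the right path of another. The vertices $s$ and $t$ are not inner vertices of any directed path. So $e_0$ is the entire left path of a cell $C_+$ and the entire right path of a cell $C_-$. For a vertex $v$, an edge $e$ and a $2$-cell $C$, define
\[
\lambda(\zero,v)=3,
\qquad
\lambda(v,e)=\begin{cases}6&\text{if $v$ is the tail of $e$,}\\ 2&\text{if $v$ is the head of $e$,}\end{cases}
\qquad
\lambda(C,\one)=\begin{cases}8&\text{if }C=C_+,\\ 0&\text{if }C=C_-,\\ 4&\text{otherwise,}\end{cases}
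\]
and
\[
\lambda(e,C)=\begin{cases}
7&\text{if $e$ is the first edge of the left path of $C$,}\\
5&\text{if $e$ is another edge of the left path of $C$,}\\
1&\text{if $e$ is the last edge of the right path of $C$,}\\
3&\text{if $e$ is another edge of the right path of $C$.}
\end{cases}
\]
Consecutive labels along a chain have different parities, so weakly and strictly increasing chains are the same.

\begin{proof}[Proof of Theorem \ref{theorem:twospheres}]
We check that each interval of $\F(Y)$ of rank at least two has exactly one increasing maximal chain.

\emph{The interval $[\zero,e]$.} The two words of labels are $(3,6)$ and $(3,2)$.

\emph{The interval $[v,C]$.} If $v$ is the first vertex of the two paths of $C$, the left edge gives $(6,7)$, and the right edge gives $(6,3)$ or $(6,1)$. If $v$ is their last vertex, the left edge gives $(2,5)$ or $(2,7)$, and the right edge gives $(2,1)$. If $v$ is an inner vertex of the left path, the incoming edge gives $(2,5)$ or $(2,7)$, and the outgoing edge gives $(6,5)$. If $v$ is an inner vertex of the right path, the incoming edge gives $(2,3)$, and the outgoing edge gives $(6,3)$ or $(6,1)$.

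\emph{The interval $[e,\one]$.} For $e=e_0$ the words are $(7,8)$ and $(1,0)$. Any other edge lies on the left path of a cell $C\ne C_+$ and on the right path of a cell $C'\ne C_-$. Then $\lambda(e,C)\ge5>\lambda(C,\one)$ and $\lambda(e,C')\le3<\lambda(C',\one)$, so only the chain through $C'$ is increasing.

\emph{The interval $[\zero,C]$.} An increasing word must be $(3,6,7)$. It occurs once, for the first edge of the left path and its tail.

\emph{The interval $[v,\one]$.} Consider a chain $v\cover e\cover C\cover\one$. If $e=e_0$, it is increasing exactly when $C=C_+$, the word being $(6,7,8)$ for $v=s$ and $(2,7,8)$ for $v=t$. If $e\ne e_0$, then by the case of $[e,\one]$ it is increasing exactly when $e$ lies on the right path of $C$ and the word begins with $(2,3)$. This means that $v$ is an inner vertex of the right path of $C$ and that $e$ is the edge of that path entering $v$. By (b), there is one such chain if $v\notin\{s,t\}$, and there is none if $v\in\{s,t\}$.

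\emph{The interval $[\zero,\one]$.} An increasing word must be $(3,6,7,8)$. It occurs only for $\zero\cover s\cover e_0\cover C_+\cover\one$.

Thus $\lambda$ is an R-labeling. Finally, a regular CW sphere of dimension $0$ or $1$ is the boundary of a cell in some regular CW $2$-sphere $Y$, so its face poset is an interval of $\F(Y)$.
\end{proof}

\section{Open questions}\label{section:questions}

Our spheres are not boundaries of convex polytopes, and our obstruction cannot occur in a polytope. A generic linear functional orients the edges of a polytope so that each $2$-face has exactly two extreme corners, and this is all that the proof of Theorem \ref{theorem:obstruction} uses. We therefore leave the following question open.

\begin{question}
Does the face lattice of every convex polytope have an R-labeling?
\end{question}

By Theorem \ref{theorem:twospheres}, a counterexample would have dimension at least four. Ordering the vertices shows in the same way that our obstruction does not occur in a simplicial complex.

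\begin{question}
Is there a simplicial sphere whose face lattice has no R-labeling? Can it be shellable?
\end{question}

The face lattice of a polytope is CL-shellable together with its dual \cite{BjornerWachs1983}. For our lattices we have used only that the dual is CL-shellable.

\begin{question}
Suppose that a thin lattice and its dual are both CL-shellable. Must the lattice have an R-labeling?
\end{question}

\end{document}
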